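\documentclass[prl,aps,twocolumn]{revtex4-1}
\usepackage{amssymb,amsmath,times}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Dynamical phase transitions from local observables in one dimension: reconstructing the rate function at any quench depth}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask whether the singularities of the Loschmidt rate function can be inferred from local measurements. For hard-core bosons, Fogarty {\it et al.} found a correspondence only after deep quenches and conjectured that local detection is impossible in general. We give a quantitative answer for all translation invariant short-range chains prepared in a product state, interacting or not. An explicit formula recovers the thermodynamic rate function from snapshots of $R$ adjacent cells with an error $e^{-cR\ln R}$, whereas the usual subsystem rate function has an error of order $1/R$. The bound holds at any finite time at which the rate function is finite, is uniform through the critical times, and does not depend on the depth of the quench. An accuracy $\varepsilon$ then requires polynomially rather than exponentially many snapshots in $1/\varepsilon$. We obtain a bound of the same form for all ground states of hard-core bosons in a staggered potential at half filling, including the superfluid. Finally, we construct two driven chains which agree on every window of $R$ cells at all times, although only one of them has a dynamical phase transition in its final stage. They show that the scaling $e^{-cR\ln R}$ is optimal up to the constant $c$.
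\end{abstract}

\maketitle

\section{Introduction}

Ultra-cold atoms have made the unitary dynamics of many-body systems an experimental subject \cite{greiner,kinoshita}, and quantum gas microscopes now record this dynamics site by site. What they record most easily is local. The probability that a whole system returns to its initial state is exponentially small in its size and soon falls below any realistic detection threshold. Yet this probability defines the dynamical phase transitions (DPTs) of Heyl {\it et al.} \cite{heyl,review}, which are the times at which its rate function is non-analytic. Direct measurements have accordingly concentrated on small systems \cite{jurcevic}.

The relation between DPTs and observables was examined by Fogarty {\it et al.} \cite{fogarty} for quenches between a superfluid and an insulator. They found that the momentum distribution and the density imbalance oscillate in step with the singularities only for deep quenches, and conjectured that local observables cannot in general reveal them. Halimeh {\it et al.} \cite{halimeh} and Bandyopadhyay {\it et al.} \cite{bandyo} later showed in examples that the return probability of a subsystem develops rounded cusps which sharpen as the subsystem grows, and this was observed by Karch {\it et al.} \cite{karch}. The convergence is slow, however, and the signal decays exponentially with the subsystem size.

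More recent work has sharpened the question. Xu {\it et al.} \cite{xu} proved that precise estimation of the global rate function is computationally hard for general few-body Hamiltonians, and gave efficient algorithms for a subsystem variant of fixed size. Mzaouali \cite{mzaouali} used GHZ states to point out that reduced states do not determine general overlaps. On the constructive side, Bou-Comas {\it et al.} \cite{boucomas} proposed to extract transfer matrix eigenvalues by harmonic inversion of the global echoes of finite chains. Vermersch {\it et al.} \cite{vermersch} obtained global purities from polynomially many local measurements under an approximate factorization condition, whose analogue for the echo fails near a cusp. To our knowledge, no local procedure has been shown to give the thermodynamic rate function through a DPT at less than exponential cost.

In this work we provide such a procedure and show that the size of the window it uses is optimal up to a constant factor. The conjecture of Ref.~\cite{fogarty} turns out to be true for windows of any fixed size, but only because of effects which are superexponentially small in that size.

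We begin by fixing the class of models. We then relate the global and the local return probabilities through a transfer operator, and use this relation to construct the estimator. After treating the entangled initial states of the tight binding model of Ref.~\cite{fogarty}, we prove the matching lower bound and close with a discussion.

\section{Dynamical phase transitions}

Consider a ring of $N$ identical cells, each of finite dimension, prepared in $\ket{0}^{\otimes N}$. It evolves with the unitary $U(t)$ generated by the translation invariant Hamiltonian
\begin{equation}
\label{H}
H(t)=\sum_j\Big[h_j(t)+\sum_a J_a(t)A^a_jB^a_{j+1}\Big].
\end{equation}
The operators $A^a$ and $B^a$ are Hermitian and square to one, the on-cell term $h(t)$ is arbitrary, and all time dependence is piecewise continuous. Any periodic finite-range chain has this form once sites are grouped into cells. The Hamiltonian will enter our estimates only through
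\begin{equation}
\tau=\int_0^t ds\sum_a|J_a(s)|.
\end{equation}
For hard-core bosons with tunneling $J$, nearest neighbor interaction $g$ and a staggered potential $V$, two-site cells give $\tau=(|J|+|g|/4)t$, whatever the value of $V$.

The Loschmidt amplitude and the rate function per cell are
\begin{align}
\mathcal G_N(t)&=\bra{0}^{\otimes N}U(t)\ket{0}^{\otimes N},\nonumber\\
l(t)&=\liminf_{N\to\infty}\Big[-\frac1N\ln|\mathcal G_N(t)|^2\Big].
\end{align}
The lower limit discards accidental zeros at special values of $N$. The local quantities we use are the subsystem echoes \cite{halimeh,bandyo,karch}: $p_n(t)$ is the probability that $n$ adjacent cells of the infinite chain are all found in $\ket0$, and $p_0=1$. One set of snapshots of $R$ cells gives $p_1,\dots,p_R$.

It is useful to recall how well the existing estimators perform. For the classical Ising quench one has $p_n=\cos^{2n+2}t+\sin^{2n+2}t$, with a cusp of $l$ at $t=\pi/4$ \cite{halimeh}. The subsystem rate function $-R^{-1}\ln p_R$ then misses $l$ by an amount of order $1/R$. So does the slope $-\ln(p_R/p_{R-1})$ at a distance $1/R$ from the cusp. Since $p_R\approx e^{-Rl}$, a uniform accuracy $\varepsilon$ costs a number of snapshots exponential in $1/\varepsilon$.

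From now on we fix two numbers $\tau_0$ and $l_0$ and consider all evolutions and times with $\tau\le\tau_0$ and $l\le l_0$. Unless stated otherwise, $C\ge1$ and $c>0$ denote constants which depend only on $\tau_0$ and $l_0$ and may change from line to line. In particular they do not depend on $h(t)$ or on the cell dimension.

\section{Temporal orthogonality in interacting chains}

Spatial transfer matrices are an established tool for DPTs \cite{andraschko,piroli}. We need a version in continuous time with explicit bounds, which we build from the Dyson series in the spirit of Refs.~\cite{aizenman,tang}.

Let $\Omega$ be the set of finite sequences $x=((s_1,a_1),\dots,(s_k,a_k))$ with $0<s_1<\dots<s_k<t$, and write $|x|=k$. We give it the measure $d\mu=\prod_i|J_{a_i}(s_i)|ds_i$, in which the empty sequence has weight one, so that $\mu(\Omega)=e^\tau$. Let $u[x,y]$ be the evolution of one cell under $h$, interrupted by kicks $B^a$ at the events of $x$ and kicks $A^a$ at the events of $y$, with $A$ acting first at equal times. We define
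\begin{equation}
T(x,y)=\bra0u[x,y]\ket0\prod_{(s,a)\in y}[-i\sgn J_a(s)].
\end{equation}
Because $u[x,y]$ is unitary, $|T(x,y)|\le1$, and $T$ is a Hilbert--Schmidt operator on $L^2(\Omega,\mu)$. We denote its spectral radius by $\rho$.

Expanding $U(t)$ in the couplings assigns one element of $\Omega$ to each bond, and the expansion converges absolutely. For $N\ge2$ it gives
\begin{equation}
\mathcal G_N=\Tr T^N=\sum_i\lambda_i^N,
\end{equation}
where $\lambda_i$ are the eigenvalues of $T$ and the second step is Lidskii's theorem \cite{simon}. The series $\sum_{N\ge2}\mathcal G_Nz^N=\sum_i(z\lambda_i)^2/(1-z\lambda_i)$ has a pole at every $1/\lambda_i$. Its radius of convergence is therefore $1/\rho$, and
\begin{equation}
\label{lrho}
l=-2\ln\rho .
\end{equation}
The same expansion shows that $T^n(x,y)$ is, up to a phase, the return amplitude of an open chain of $n$ cells whose end cells are kicked according to $x$ and $y$. Hence $|T^n(x,y)|\le1$ and $\|T^n\|^2\le M$, where $M=e^{2\tau_0}$.

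For a sudden quench, Eq.~\eqref{lrho} also fixes the nature of the singularities. Rescaling all event times by $t$ gives a kernel on a fixed measure space, which is entire in $t$ and bounded by $|t|^{|y|}e^{|t|\|h\|}$. Near a time $t_1$ with $\rho>0$ only finitely many eigenvalues compete for the largest modulus, and each is a convergent series in a fractional power of $t-t_1$ (Ref.~\cite{kato}, Sec.~VII.1.3). On either side of $t_1$ their squared moduli are real analytic in a fractional power of $|t-t_1|$, so one of them is the largest throughout a one-sided neighborhood. Wherever $l$ is finite it is thus continuous, and its non-analytic points are isolated.

To connect $T$ with local measurements we need a Lieb--Robinson bound \cite{lr}. Number the cells of an open chain from one end and let $O$ be an operator of unit norm on the first cell. Let $O_r$ be its Heisenberg evolution when only $r$ cells are kept, with $O_0=0$. Its evolution $O'$ in any longer chain, even one with unitary kicks on cells beyond $r$, satisfies
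\begin{equation}
\label{LR}
\|O'-O_r\|\le\kappa_r\equiv\frac{(2\tau_0)^r}{r!}.
\end{equation}
Indeed, Duhamel's formula bounds the left side by the time integral of the norm of the commutator of $O_r$ with the bond $(r,r+1)$. This bond commutes with $O_{r-1}$, so the integrand is at most $2\sum_a|J_a|\,\|O_r-O_{r-1}\|$. Iterating $r$ times gives a time-ordered integral bounded by $\kappa_r$.

Now expand the evolution in the two bonds which join a window of $n$ cells to the rest of an open chain. After projection of the window on $\ket0^{\otimes n}$, the remaining state is $\iint T^n(x,y)\ket{\phi_x}\ket{\chi_y}\,d\mu(x)d\mu(y)$. Here $\phi_x$ and $\chi_y$ are the kicked states of the left and right parts, and both are unit vectors. We write $X=(x,x')$, $Y=(y,y')$ and $\nu=\mu\otimes\mu$, and introduce
\begin{gather}
S(X,Y)=T(x,y)T(x',y')^*,\nonumber\\
\Phi(X)=\langle\phi_{x'}|\phi_x\rangle,\qquad
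\Theta(Y)=\langle\chi_{y'}|\chi_y\rangle .
\end{gather}
Taking the squared norm of the projected state gives
\begin{equation}
\label{pn}
p_n=\int\Phi\,(S^n\Theta)\,d\nu ,
\end{equation}
which also holds for $n=0$ by expanding a single bond. Up to a phase, $\Phi(X)$ is the expectation value of a product of $|X|=|x|+|x'|$ unitary Heisenberg operators of the cell next to the window, and likewise $\Theta$. By Eq.~\eqref{LR} both converge as the chain grows, so Eq.~\eqref{pn} holds for the infinite chain. We have $|S|,|\Phi|,|\Theta|\le1$, the mass of $\nu$ is at most $M$, and $\|S^n\|=\|T^n\|^2$. In particular
\begin{equation}
\label{upper}
p_n\le M\|T^n\|^2 .
\end{equation}

A priori, the leading eigenvalue could enter Eq.~\eqref{pn} with a tiny or vanishing weight, in which case it would be invisible locally. Locality rules this out. The quantity $|T^{n+2r+2}(x,y)|^2$ is the probability that all cells of a kicked chain return, and it cannot exceed the probability that the central $n$ cells do. The latter has the form \eqref{pn}, with functions $\Phi^x$ and $\Theta^y$ belonging to parts of $r+1$ cells which are kicked on their outermost cell. Comparing both these parts and the half-infinite ones with $r$ cells, Eq.~\eqref{LR} gives $|\Phi^x(X)-\Phi(X)|\le2|X|\kappa_r$, and the same for $\Theta^y$. Since $\int|X|^2d\nu\le(4\tau_0^2+2\tau_0)M$, it follows that $|T^{n+2r+2}(x,y)|^2\le p_n+C\kappa_r\|T^n\|^2$. Integrating over $x$ and $y$, we obtain for all $n\ge0$ and $r\ge1$
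\begin{equation}
\label{visible}
\|T^{n+2r+2}\|^2\le Mp_n+C\kappa_r\|T^n\|^2 .
\end{equation}

Choose first $r=\lceil\beta n\rceil$ with $\beta>0$. The last term is then superexponentially small, while the left side is at least $\rho^{2(n+2r+2)}$. Letting $n\to\infty$, then $\beta\to0$, and using Eq.~\eqref{upper} for the converse bound, we find
\begin{equation}
\lim_{n\to\infty}\Big[-\frac1n\ln p_n\Big]=l .
\end{equation}
This proves in general the convergence seen in Refs.~\cite{halimeh,bandyo}.

For a quantitative statement we introduce the generating function and its radius of convergence,
\begin{equation}
F(z)=\sum_{n\ge0}p_nz^n,\qquad z_*=e^{l}=\rho^{-2}\in[1,e^{l_0}].
\end{equation}
Fix $r$ so large that $C\kappa_re^{(2r+2)l_0}\le1/2$ in Eq.~\eqref{visible}. Multiply that inequality by $z^{n+2r+2}$, with $0\le z<z_*$, and sum over $n$. The convergent sum $\Sigma=\sum_n\|T^n\|^2z^n$ then obeys $\Sigma\le C+CF+\Sigma/2$. As $F\ge1$ and $\|T^n\|\ge\rho^n$, we conclude that
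\begin{equation}
\label{blowup}
F(z)\ge\frac{c}{z_*-z},\qquad 0\le z<z_* .
\end{equation}

The other property of $F$ which we need is that it continues to the whole plane as a ratio of two rapidly converging series. Here we follow the use of Fredholm determinants for classical transfer operators \cite{ruelle}. For a bounded kernel on a finite measure space, Fredholm's theorem \cite{fredholm} states that $\sum_{n\ge1}z^{n-1}S^n(X,Y)=D(X,Y;z)/D(z)$. The denominator
\begin{equation}
D(z)=\sum_{n\ge0}\frac{(-z)^n}{n!}\int\det[S(X_i,X_j)]_{i,j=1}^n\,d^n\nu
\end{equation}
vanishes exactly at the inverse eigenvalues of $S$. The numerator is the same series with each determinant bordered by a row $X$ and a column $Y$. Therefore $F=E/D$ with
\begin{equation}
E(z)=D(z)+z\iint\Phi(X)D(X,Y;z)\Theta(Y)\,d\nu\,d\nu .
\end{equation}
Hadamard's inequality bounds each $n\times n$ determinant by $n^{n/2}$, and $n^n\le e^nn!$. The Taylor coefficients thus satisfy
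\begin{equation}
\label{hadamard}
|D_n|,\,|E_n|\le(1+nM)\frac{(\sqrt e\,M)^n}{\sqrt{n!}} .
\end{equation}
Moreover $D(0)=1$, and $D$ has no zeros in $|z|<z_*$ because $S$ has spectral radius $\rho^2$.

\section{The rate function from local measurements}

The rate function is the logarithm of the first positive pole of $F$, and we must locate this pole from finitely many noisy coefficients. Ordinary Pad\'e approximants can have spurious poles. We therefore consider all admissible denominators at once and look for the first point at which every one of them is small. The construction is related to Capon's spectral estimator \cite{capon} and to least-squares Pad\'e approximation \cite{bonizzoni}.

With $\Lambda=4M$, we use the Bargmann norm
\begin{equation}
\label{norm}
\|f\|^2=\sum_n\frac{n!}{\Lambda^{2n}}|f_n|^2
=\frac{\Lambda^2}{\pi}\int|f|^2e^{-\Lambda^2|z|^2}d^2z .
\end{equation}
It satisfies $|f_n|\le\|f\|\Lambda^n/\sqrt{n!}$ and $|f(z)|\le\|f\|e^{\Lambda^2|z|^2/2}$, and Eq.~\eqref{hadamard} gives $\|D\|,\|E\|\le C$. We write $[f]_R$ for the truncation of a series after $z^R$.

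Suppose that the measured values obey
\begin{equation}
\label{data}
|\hat p_n-p_n|\le\delta\equiv(R!)^{-1/2},\qquad 0\le n\le R,
\end{equation}
and set $\hat F=\sum_{n\le R}\hat p_nz^n$. We call a polynomial $Q$ of degree at most $R$ admissible if $\|Q\|^2+\|[Q\hat F]_R\|^2\le1$, and define $K(z)$ as the largest value of $|Q(z)|$ among admissible polynomials. For real $z$ the Cauchy--Schwarz inequality gives the closed form
\begin{equation}
K(z)^2=v^{T}\big(\Gamma+\Pi^{T}\Gamma\,\Pi\big)^{-1}v .
\end{equation}
Here $v=(1,z,\dots,z^R)^T$, $\Gamma={\rm diag}(n!/\Lambda^{2n})$, and $\Pi$ is the lower triangular matrix $\Pi_{nj}=\hat p_{n-j}$. For an exponent $0<\theta<1$ our estimator is
\begin{equation}
\label{estimator}
\hat l=\ln\min\{z\ge1:K(z)\le\delta^{\theta}\}.
\end{equation}
It requires no knowledge of the Hamiltonian beyond $\tau_0$.

Our main result is the following. {\it There are positive constants $\theta$, $\alpha$, $C$ and $R_0$, depending only on $\tau_0$ and $l_0$, such that for $R\ge R_0$ and any data obeying Eq.~\eqref{data}}
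\begin{equation}
\label{main}
0\le l-\hat l\le C\,(R!)^{-\alpha}.
\end{equation}
No spectral gap or diagonalizability is assumed, so level crossings and exceptional points are included.

The proof uses a standard lower bound for analytic functions. Let $f$ be entire with $|f(z)|\le Be^{B|z|^2}$, and let $|f(z_1)|\ge b>0$ at some point with $|z_1|\le r_0$. Then there is a set $Z$ of at most $m$ zeros of $f$ such that
\begin{equation}
\label{minmod}
|f(z)|\ge c'\min\{1,\dist(z,Z)\}^m,\qquad |z|\le r_0,
\end{equation}
where $m\ge1$ and $c'>0$ depend only on $B$, $b$ and $r_0$. To see this, note that Jensen's formula bounds the number of zeros $z_i$ in the disc $|z-z_1|<4r_0$. Dividing $f$ by their Blaschke product leaves a function without zeros in this disc, with the same upper bound and with modulus at least $b$ at $z_1$. Harnack's inequality, applied to its logarithm, bounds it from below on $|z-z_1|\le2r_0$. Each Blaschke factor has modulus at least $|z-z_i|/8r_0$, which gives Eq.~\eqref{minmod}. For $f=D$, $z_1=0$ and $r_0=e^{l_0}$ we obtain
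\begin{equation}
\label{Dlow}
|D(z)|\ge c\,(z_*-z)^m,\qquad0\le z\le z_* .
\end{equation}

We first show that $K$ cannot become small too early. Take $Q=[D]_R$, for which $[Q\hat F]_R=[E]_R+[D(\hat F-F)]_R$. The coefficients of the last term are at most $C\delta$, so its squared norm is at most $C\delta^2\sum_{n\le R}n!\Lambda^{-2n}\le C$. Hence $cQ$ is admissible. On $|z|\le e^{l_0}$ we also have $|D-Q|\le C^R\delta$, by Eq.~\eqref{hadamard} and $(R+j)!\ge R!\,j!$. Together with Eq.~\eqref{Dlow} this yields
\begin{equation}
\label{Klow}
K(z)\ge c\,(z_*-z)^m-C^R\delta,\qquad0\le z\le z_* .
\end{equation}

Next we show that $K(z_*)$ is small. Let $Q$ be admissible, put $P=[Q\hat F]_R$, and consider the entire function
\begin{equation}
W=QE-PD=D\,(QF-P).
\end{equation}
Up to order $R$ the coefficients of $QF-P$ are those of $Q(F-\hat F)$, so $|W_n|\le C\delta$ for $n\le R$. For $n>R$ the first expression for $W$ gives
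\begin{equation}
|W_n|\le C\sum_{j=0}^n\frac{\Lambda^n}{\sqrt{j!(n-j)!}}\le C\frac{(2\Lambda)^n}{\sqrt{n!}} .
\end{equation}
It follows that $|W(z)|\le C^R\delta$ for $|z|\le e^{l_0}$. We evaluate the identity $QF=P+W/D$ at $z=z_*-\delta^{1/m}$. At this point $|P|\le C$, Eq.~\eqref{Dlow} gives $|D|\ge c\delta$, and Eq.~\eqref{blowup} gives $F\ge c\delta^{-1/m}$. Thus $|Q(z)|\le C^R\delta^{1/m}$. Since $|Q'|\le C$ on $[0,e^{l_0}]$, we obtain
\begin{equation}
\label{Kup}
K(z_*)\le C^R\delta^{1/m}.
\end{equation}

Now choose $\theta=1/(2m)$. Any positive power of $\delta$ decays faster than $C^{-R}$, so for large $R$ Eq.~\eqref{Kup} implies $e^{\hat l}\le z_*$. Equation~\eqref{Klow} then gives $z_*-e^{\hat l}\le C\delta^{\theta/m}$. As $e^{\hat l}\ge1$, this proves Eq.~\eqref{main} with $\alpha=1/(4m^2)$.

This exponent covers the worst case, and a given quench usually does much better. {\it If the eigenvalues of $T$ of largest modulus have no Jordan blocks, then for every $0<\theta<1$ and all large $R$}
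\begin{equation}
\label{generic}
0\le l-\hat l\le C\,(R!)^{-\theta/2},
\end{equation}
{\it where $C$ and the threshold on $R$ may now depend on the evolution, the time and $\theta$.} This includes a critical time at which two simple eigenvalues cross in modulus. Under the hypothesis $\|T^n\|\le C\rho^n$, so Eqs.~\eqref{upper} and \eqref{blowup} show that the pole of $F$ at $z_*$ is simple. We cancel the common factors $1-z/z_*$ of $D$ and $E$, which keeps the integral in Eq.~\eqref{norm} finite. Then Eq.~\eqref{Klow} holds with $m=1$. Also $W(z_*)=Q(z_*)E(z_*)$ with $E(z_*)\ne0$, so that $K(z_*)\le C^R\delta$. Equation~\eqref{generic} follows as before.

Let us translate these bounds into resources. By Eqs.~\eqref{LR} and \eqref{pn}, a window at the center of an open chain of $3R$ cells reproduces $p_n$ to within $C\kappa_R\ll\delta$. By Hoeffding's inequality, $O(R!\ln R)$ snapshots of this window then achieve Eq.~\eqref{data} with any fixed confidence. An accuracy $\varepsilon$ in $l$ is therefore reached with
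\begin{equation}
\label{cost}
R=O\Big(\frac{\ln(1/\varepsilon)}{\ln\ln(1/\varepsilon)}\Big)
\end{equation}
and $\varepsilon^{-O(1)}$ snapshots. Under the hypothesis of Eq.~\eqref{generic} their number is $\varepsilon^{-2/\theta-o(1)}$, arbitrarily close to the shot noise scaling $\varepsilon^{-2}$ of a single local observable.

The critical times follow from the same data. Consider an interval on which $l$ is piecewise continuously differentiable, with finitely many cusps $t_c$ at which the slope jumps by $\Delta_c$. Measure $\hat l$ to accuracy $\varepsilon$ on a grid of spacing $\eta=\sqrt\varepsilon$. As $\varepsilon\to0$ we have, uniformly on the grid,
\begin{multline}
\frac{\hat l(t+\eta)-2\hat l(t)+\hat l(t-\eta)}{\eta}\\
=\sum_c\Delta_c\max\Big\{0,1-\frac{|t-t_c|}{\eta}\Big\}+o(1).
\end{multline}
This holds because $l-\sum_c\Delta_c\max\{0,t-t_c\}$ is continuously differentiable and the estimation error contributes at most $4\varepsilon/\eta$. Each cusp is thus located to within $\sqrt\varepsilon$, and the sum over the two neighboring grid points converges to its strength. The total cost remains polynomial in $1/\varepsilon$.

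\section{Tight binding model}

The results above extend to any initial state $U_0\ket0^{\otimes N}$ prepared by a finite ramp of the form \eqref{H}. The evolution $U_0^\dagger U(t)U_0$ is again of that form, and one measures $p_n$ after reversing the ramp. The exact ground states used by Fogarty {\it et al.} \cite{fogarty}, in particular the gapless superfluid, need a separate argument. Their lattice model is
\begin{equation}
H=J\sum_j(b_j^\dagger b_{j+1}+h.c.)+V\sum_j(-1)^jb_j^\dagger b_j
\end{equation}
for hard-core bosons at half filling, with $J>0$. We start in the ground state at an arbitrary $V_i$ and apply an arbitrary, unknown potential $V(s)$ for a time $t\le t_0$. In this section constants depend only on $J$, $V_i$, $t_0$ and $l_0$.

The Jordan--Wigner transformation \cite{lsm} reduces the problem to two-level systems $\xi\sigma^z+V\sigma^x$ acting on $\Psi_k=(a_k,a_{k+\pi})^T$, where $\xi=2J\cos k$ and $|k|<\pi/2$. Let $H_k$ be the initial matrix, $\pm\omega=\pm\sqrt{\xi^2+V_i^2}$ its eigenvalues, and $U_k$ the evolution. The return probability of mode $k$ and the thermodynamic rate function per two-site cell are
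\begin{align}
\gamma&=\frac12+\frac{\Tr(H_kU_kH_kU_k^{-1})}{4\omega^2},\nonumber\\
l&=-\frac1\pi\int_{-\pi/2}^{\pi/2}dk\,\ln\gamma .
\end{align}
Momentum resolved measurements can give such mode probabilities directly \cite{halimeh}, but they involve the whole chain. A truncated Fourier series is not sufficient for our purpose either, since the fermionic correlations of the superfluid decay only algebraically.

We use instead the local conserved charges of the initial Hamiltonian,
\begin{equation}
I_n=\frac1N\sum_k\xi^{2n}\,\Psi_k^\dagger H_k\Psi_k,\qquad0\le n\le R-2 .
\end{equation}
The density of $I_n$ couples sites at most $2n+1$ apart. Together with its Jordan--Wigner string it fits into $R$ cells. Defining $f$ by $1-\gamma=\xi^2f(\xi)/\omega^2$, we have
\begin{equation}
\label{moments}
\langle I_n\rangle_t-\langle I_n\rangle_0=\int\xi^{2n}f\,dw,\qquad
dw=\frac{2\xi^2}{\pi\omega}\,dk .
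\end{equation}
Suppose that these moments are measured to within $1/R!$. Let $\hat f$ be the even polynomial of degree at most $2R-4$ which reproduces the measured values, and set
\begin{equation}
\hat\gamma=1-\frac{\xi^2\hat f}{\omega^2},\qquad
\hat l=-\frac1\pi\int_{-\pi/2}^{\pi/2}dk\,\ln(|\hat\gamma|+\delta).
\end{equation}
{\it Whenever $l\le l_0$, this estimator obeys Eq.~\eqref{main} for all large $R$, with constants independent of $V(s)$.}

The reason is that the branch points of $\omega$ enter only through the known weight $dw$. The function $\xi^2f=\omega^2/2-\Tr(H_kU_kH_kU_k^{-1})/4$ is entire in $\xi$. It is even, as conjugation by $\sigma^x$ shows, and it vanishes at $\xi=0$, where $U_k$ commutes with $H_k$. In the interaction picture $\|U_k^{\pm1}\|\le e^{t|\xi|}$ for complex $\xi$. Hence $f$ is even and entire with $|f|\le Ce^{C|\xi|}$. By Cauchy's estimates its Taylor polynomial $f_R$ of degree $2R-4$ satisfies $|f-f_R|\le C^R/R!$ on $[0,2J]$.

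The polynomial $q=\hat f-f_R=\sum_nq_n\xi^{2n}$ thus has moments $\mu_n=\int\xi^{2n}q\,dw$ of size at most $C^R/R!$. On $J\le\xi\le2J$ we have $dw\ge c\,d\xi$, and an expansion in the Legendre polynomials of this interval gives
\begin{equation}
\Big(\sum_n|q_n|\Big)^2\le C^R\!\int q^2dw=C^R\sum_nq_n\mu_n .
\end{equation}
Therefore $\sum_n|q_n|\le C^R/R!$, and for large $R$ we get $|\hat\gamma-\gamma|\le C^R/R!\le\delta$. It follows that $\gamma\le|\hat\gamma|+\delta\le\gamma+2\delta$. Using $\ln(1+x)\le x^\beta/\beta$ for $0<\beta\le1$, we find
\begin{equation}
\label{tb}
0\le l-\hat l\le\frac{(2\delta)^\beta}{\pi\beta}\int_{-\pi/2}^{\pi/2}dk\,\gamma^{-\beta}.
\end{equation}

It remains to bound the integral. Since $l\le l_0$ and $\gamma\le1$, there is a momentum $|k|\le\pi/4$ with $\gamma\ge e^{-2l_0}$. There the entire function $\omega^2\gamma=\omega^2-\xi^2f$ is at least $2J^2e^{-2l_0}$. Equation~\eqref{minmod} applies to it and gives $\gamma\ge c\min\{1,\dist(\xi,Z)\}^m$. For $\beta=1/(4m)$ the integrand is then at most $C(1+\sum_{\xi_i\in Z}|\xi-\xi_i|^{-1/4})$. Its integral is bounded uniformly in the $\xi_i$ by H\"older's inequality, because $|\xi-\xi_i|^{-1/4}$ lies in $L^3$ and $|dk/d\xi|=(4J^2-\xi^2)^{-1/2}$ lies in $L^{3/2}$. This completes the proof.

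For a sudden quench to $V_f$ one has $\gamma\ge(\xi^2+V_iV_f)^2/[\omega^2(\xi^2+V_f^2)]$, so $l$ is bounded at all times. Every lattice quench of Ref.~\cite{fogarty} is therefore covered. This includes the quench from $V_i=-J/6$ to $V_f=3J$, for which the minima of the density imbalance do not match the cusps.

\section{Orthogonality and observables}

We now ask whether other observables on the same window could do fundamentally better. They cannot. {\it For every $R$ there are two evolutions of the form \eqref{H}, with $\tau\le1$, whose reduced states on any $R$ adjacent cells coincide at all times. They end with a stage governed by the same constant Hamiltonian, during which $l<3$. In this stage one rate function has a cusp while the other is analytic, and at its end they differ by at least}
\begin{equation}
\label{lower}
a=(25R^3)^{-R}.
\end{equation}
As in the GHZ example of Ref.~\cite{mzaouali}, we hide a relative phase from the reduced states. Here the phase must be created with bounded $\tau$ and must affect the thermodynamic limit.

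The first step is to generate a weak long-range gate exactly, using pulse identities of the type introduced by Clinton {\it et al.} \cite{clinton}. Let $P_1$ and $P_2$ be anticommuting Pauli strings and $P_3=iP_1P_2$. Then
\begin{equation}
\label{pulse}
e^{-i\beta P_2}e^{i\vartheta P_1}e^{i\varphi P_2}e^{-i\vartheta P_1}e^{-i\beta P_2}=e^{i\psi P_3}
\end{equation}
for small angles with $\tan2\beta=\cos2\vartheta\tan\varphi$ and $\sin\psi=\sin2\vartheta\sin\varphi$. Indeed, the three middle factors equal $\cos\varphi+i\sin\varphi\,(P_2\cos2\vartheta+P_3\sin2\vartheta)$. The outer factors leave the $P_3$ term unchanged and turn the other two terms into a positive multiple of the identity. Note that $|\beta|\le|\varphi|/2$.

Let $u=1/(25R^3)$, and consider a Pauli string which acts non-trivially on each of $n+1$ consecutive qubits. We claim that a rotation about it by any angle $|\psi|\le u^n$ is a product of at most $5^{\lceil\log_2n\rceil}$ nearest neighbor pulses, each of area at most $u$. This is clear for $n=1$. For $n>1$, write the string as $\pm iP_1P_2$, where $P_1$ and $P_2$ span $n_1=\lceil n/2\rceil$ and $n_2=\lfloor n/2\rfloor$ bonds and share one qubit. Since $\sin(2u^{n_1})\sin(u^{n_2})\ge\sin(u^n)$, Eq.~\eqref{pulse} can be solved with $\vartheta=u^{n_1}$ and $|\varphi|\le u^{n_2}$, and the claim follows by induction. For $n=R$ the angle $a=u^R$ is reached with a total pulse area of at most $5R^3u=1/5$.

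Let cell $j$ contain the qubits $(j,0),\dots,(j,R)$ and two further qubits $c_j$ and $d_j$, all initially in $\ket0$. A pulse $\sigma^x\sigma^y$ of area $\pi/4$ puts each pair $d_j,c_{j+1}$ into $(\ket{00}+\ket{11})/\sqrt2$. Next we apply $\exp(-ia\,\sigma^x\sigma^z\cdots\sigma^z\sigma^y)$ to each diagonal string $(j,0),(j+1,1),\dots,(j+R,R)$. These strings are disjoint, so this can be done in parallel and in a translation invariant way. The two ends of each string are left in $\cos a\ket{00}+\sin a\ket{11}$, and its interior stays in $\ket0$. No further coupling between cells will be used, so $\tau\le\pi/4+1/5<1$.

The two evolutions, labeled $\pm$, differ only in the next step. In the evolution $-$ we continuously rotate the phase of every qubit $(j,0)$ by $\pi$, while the evolution $+$ idles. The end pairs are then in
\begin{equation}
\cos a\ket{00}\pm\sin a\ket{11}.
\end{equation}
No window of $R$ cells contains both members of a pair, so its reduced state is independent of this phase. This remains true under any common on-cell evolution.

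In the final stage, of duration $s$, we apply the constant on-cell rotation which maps
\begin{equation}
\cos s\,\ket{00}_{cd}\ket{00}_{0R}+\sin s\,\ket{11}_{cd}\ket{{+}{+}}_{0R}
\end{equation}
to the initial state of the cell. Here the other qubits are in $\ket0$, and $\ket+=(\ket0+\ket1)/\sqrt2$. In the overlap with the initial state, the pairs $d_j,c_{j+1}$ force all cells into the same one of these two terms. For $N>R$ this gives
\begin{multline}
2^{N/2}\mathcal G_N^\pm=(\cos s\cos a)^N\\
+\Big(\sin s\,\frac{\cos a\pm\sin a}{2}\Big)^N .
\end{multline}
We stop at $\tan s=2$. For the evolution $-$ the first term dominates throughout, and $l_-=\ln2-2\ln(\cos s\cos a)$ is analytic. For the evolution $+$ the two terms exchange dominance at $\tan s=2/(1+\tan a)$, where $l_+$ has a cusp. Both rate functions are at most $\ln10-2\ln\cos a<3$, and at the end $l_--l_+=2\ln(1+\tan a)\ge a$. This proves the statement.

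Any estimator based on windows of $R$ cells therefore errs by at least $a/2$ on one of the two evolutions, even with noiseless tomography at all times. Combining Eqs.~\eqref{main} and \eqref{lower}, for $\tau_0\ge1$, $l_0\ge3$ and large $R$ the best worst-case error $\varepsilon_R$ over the class \eqref{H} satisfies
\begin{equation}
e^{-CR\ln R}\le\varepsilon_R\le e^{-cR\ln R}.
\end{equation}

\section{Discussion}

We have determined how much a finite window of a one dimensional system reveals about temporal orthogonality. No window of fixed size can decide in all cases whether a DPT occurs, and in this sense the conjecture of Fogarty {\it et al.} \cite{fogarty} holds. The hidden part of the rate function is, however, superexponentially small in the window size. The rate function and its cusps can be obtained from windows of the sublogarithmic size \eqref{cost} with polynomially many measurements, so the restriction to deep quenches is not needed.

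The same construction has a computational consequence. For a fixed quench, the echoes of a chain of $3R$ cells can be computed classically in time $e^{O(R)}=\varepsilon^{-o(1)}$. The rate function can thus be computed in subpolynomial time at any fixed $t$ at which it is finite. This goes beyond the short times accessible to cluster expansions \cite{wild}, and parallels the result of Fawzi {\it et al.} for thermal free energies \cite{fawzi}. It does not conflict with the hardness result of Ref.~\cite{xu}, which assumes neither a one dimensional geometry nor translation invariance.

Some limitations should be stated. Our bounds are asymptotic, the uniform constants deteriorate rapidly with $\tau_0$ and $l_0$, and we have not tested the estimator numerically. The lower bound uses driven chains whose cell dimension grows with $R$. Both features are allowed in Eq.~\eqref{main}, but a narrower family of models may admit a better estimator. The rate function recovered is that of a ring, which can differ from that of an open chain \cite{khatun}. Finally, the continuum Tonks--Girardeau gas, for which $\tau$ is not finite, and lattices in higher dimensions lie outside our proofs. It would be interesting to know whether their rate functions are equally accessible.

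\end{document}
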